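\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Quantum Markov Processes\\(Kernels and Dilations)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every quantum Markov process dilates to an
$E_{0}$-semigroup, in which the endomorphisms are read off from an explicit
semigroup acting on operator valued kernels.

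\textbf{2020 Subject Classification} Primary: 46L55, 46L57. Secondary: 46L53,
47A20, 81S22.
\end{abstract}

\section{Introduction}

Let $\M$ be a von Neumann algebra on a Hilbert space $H$, and let
$\{P_{t}\}_{t\geq0}$ be a semigroup of normal, unital, completely positive maps
of $\M$, with $P_{0}=\mathrm{id}$. When every orbit $t\mapsto P_{t}(a)$ is
$\sigma$-weakly continuous, one calls $(\M,\{P_{t}\}_{t\geq0})$ a \emph{quantum
Markov process}. A \emph{discrete dilation} $(K,\R,\{\alpha_{t}\}_{t\geq0},u)$
consists of a von Neumann algebra $\R$ on a Hilbert space $K$, a semigroup of
normal, unital $\ast$-endomorphisms $\alpha_{t}$ of $\R$ with
$\alpha_{0}=\mathrm{id}$, and an isometry $u:H\rightarrow K$, such that
$u\M u^{\ast}\subseteq\R$, $u^{\ast}\R u=\M$ and
\begin{equation}
u^{\ast}\alpha_{t}(S)u=P_{t}(u^{\ast}Su),\qquad S\in\R,\ t\geq0.
\label{dilation}
\end{equation}
In particular, $P_{t}(a)=u^{\ast}\alpha_{t}(uau^{\ast})u$ for $a\in\M$. It is an
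\emph{$E_{0}$-dilation} if, in addition, every orbit $t\mapsto\alpha_{t}(S)$ is
$\sigma$-weakly continuous. Muhly and Solel built a discrete dilation from a
product system of correspondences over $\M^{\prime}$, and their main theorem
\cite[Theorem 4.9]{MS02} says that it is an $E_{0}$-dilation when $H$ is
separable. Our purpose is to prove this theorem in a few elementary steps, for
arbitrary $H$.

The proof rests on two observations. The first is that $\{P_{t}\}_{t\geq0}$
induces a positivity preserving semigroup $\{L_{t}\}_{t\geq0}$ on a space of
$\M$-valued kernels, and that this semigroup has a positive fixed point $k$.
Factor $k$ as $k(f,g)=X_{f}^{\ast}X_{g}$, let $\R$ consist of the operators $S$
whose kernel $\widehat{S}(f,g)=X_{f}^{\ast}SX_{g}$ is $\M$-valued, and set
\[
\widehat{\alpha_{t}(S)}=L_{t}\widehat{S}.
\]
This defines $\alpha_{t}$ on the whole von Neumann algebra at once. Normality,
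the semigroup law and (\ref{dilation}) are visible in the formula, and
multiplicativity takes one line of computation. The second observation concerns
the operators $A$ for which $\alpha_{t}(A)u\rightarrow Au$ strongly as
$t\rightarrow0+$. They form a set that is stable under each $\alpha_{s}$ and
under right multiplication by $u\M u^{\ast}$, and this makes every minimal
dilation continuous.

Neither the dilation nor the removal of separability is new. The kernel $k$ and
the space $K$ are those of Bhat and Parthasarathy \cite{BP94,BP95}, and they
descend from the correlation kernels of \cite{AFL82}. Bhat \cite{Bh96,Bh99}
obtained endomorphisms, for $\B(H)$ and for $C^{\ast}$-algebras, by first
constructing a weak Markov flow on $K$ and then showing that its time shift
extends to the algebra that the flow generates. Bhat and Skeide \cite{BS00}
treated von Neumann algebras using tensor products of Hilbert modules, two
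inductive limits and strong completions. Our $\R$ is a concrete form of their
algebra $\B^{a}(E)$, and our formula gives the matrix coefficients of their map
$S\mapsto S\odot\mathrm{id}$. There are further proofs by SeLegue \cite{Se97}
(for $\B(H)$), by Arveson \cite{Ar03} (through free products and moment
polynomials) and by Sawada \cite{Sa19} (through relative tensor products).
Compositions like those defining $L_{t}$ are familiar from the study of Markov
cocycles and of type I product systems \cite{LW00,BBLS04}.

As for continuity, the argument of \cite{MS02} passes through joint continuity
of $(t,a)\mapsto P_{t}(a)$, separability of $K$ and Arveson's theory of
minimality \cite{Ar97}. Markiewicz and Shalit \cite{MaS10} pointed out that the
proofs then available depend on two-sided strong continuity of
$t\mapsto P_{t}(a)$, which they established. The treatment closest to ours is
Skeide's \cite[Appendix A]{Sk16}, which is set in product systems and recovers
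their result as a corollary. We follow it in proving continuity at $0$ first
and then passing to the predual. The reduction to the convergence
$\alpha_{t}(A)u\rightarrow Au$ is also known, in the language of units; see
\cite{BS00} and \cite[Section 3]{Sa19}. What we believe to be new is the use of
the displayed formula as the definition of $\alpha_{t}$, with the resulting
proof of multiplicativity, and the inductive proof of that convergence.
Together they make it unnecessary to construct a flow, a tensor product, an
inductive limit or a module completion, or to establish any continuity property
of $\{P_{t}\}_{t\geq0}$ beyond the one assumed.

Section 2 introduces the kernels and the algebra $\R$, Section 3 the
endomorphisms, and Section 4 completes the proof of the dilation theorem.
Section 5, which is not needed for existence, checks that our dilation is the
particular one considered in \cite{MS02}.

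Inner products are linear in the second variable, and $[\,\cdot\,]$ denotes
closed linear span. We use without comment the fact that a normal
$\ast$-homomorphism is strongly continuous on bounded sets.

\section{Semigroups Acting on Kernels}

Continuity in $t$ plays no role in this section or the next. A \emph{path} is a
function $f:[0,\infty)\rightarrow\M$ such that $f(s)=I$ for all but finitely
many $s$. We write $\F$ for the set of paths and $\one$ for the constant path
$I$. For $f,g\in\F$, $a\in\M$ and $t\geq0$, we define three more paths:

\begin{itemize}
\item $f_{t}$ is the tail of $f$, given by $f_{t}(s)=f(t+s)$;

\item $fa$ is obtained from $f$ by replacing $f(0)$ with $f(0)a$;

\item $f\vee_{t}g$ agrees with $f$ on $[0,t)$ and has tail $(f\vee_{t}g)_{t}=g$.
\end{itemize}

Given $f,g\in\F$ and $t>0$, choose a partition $0=t_{0}<\cdots<t_{n}=t$ such
that $f=g=I$ on each open interval $(t_{j-1},t_{j})$, and define a
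$\sigma$-weakly continuous linear map on $\M$ by
\begin{equation}
\Phi_{t}^{f,g}:=\varphi_{1}\circ\cdots\circ\varphi_{n},\qquad
\varphi_{j}(a):=f(t_{j-1})^{\ast}P_{t_{j}-t_{j-1}}(a)\,g(t_{j-1}).
\label{Phi}
\end{equation}
Adding a point to the partition merely replaces some $P_{r+s}$ by $P_{r}P_{s}$,
so the choice of partition is immaterial. We set $\Phi_{0}^{f,g}=\mathrm{id}$.
Note that $\Phi_{t}^{\one,\one}=P_{t}$ and that $\Phi_{t}^{f,g}$ \emph{depends
only on the restrictions of $f$ and $g$ to $[0,t)$}. A partition of $[0,s+t]$
that contains $s$ shows that
\begin{equation}
\Phi_{s+t}^{f,g}=\Phi_{s}^{f,g}\circ\Phi_{t}^{f_{s},g_{s}}.
\label{cocycle}
\end{equation}

\begin{definition}
A \emph{kernel} is a function $\kappa:\F\times\F\rightarrow\M$. It is
\emph{positive}, written $\kappa\geq0$, if the operator matrix
$(\kappa(f^{i},f^{j}))_{i,j}$ is positive for every finite list of paths
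$f^{1},\ldots,f^{m}$. For $t\geq0$, the kernel $L_{t}\kappa$ is given by
\[
(L_{t}\kappa)(f,g):=\Phi_{t}^{f,g}(\kappa(f_{t},g_{t})).
\]
\end{definition}

\begin{lemma}
\label{kernel}The linear maps $L_{t}$ form a semigroup and preserve positivity.
There is a positive kernel $k$ such that $L_{t}k=k$, $k(\one,\one)=I$ and
$k(f,ga)=k(f,g)a$ for all $t\geq0$, $f,g\in\F$ and $a\in\M$.
\end{lemma}

\begin{proof}
The semigroup law is (\ref{cocycle}). Given $f^{1},\ldots,f^{m}$, use a single
partition for all of them. Then $((L_{t}\kappa)(f^{i},f^{j}))$ arises from
$(\kappa(f_{t}^{i},f_{t}^{j}))$ by alternately applying some $P_{r}$ to every
entry and applying a map $Z\mapsto D^{\ast}ZD$ with $D$ diagonal. Both
operations preserve positivity.

Let $\kappa_{0}$ be the constant kernel $I$, which is positive. If $f=g=I$ on
$[r,\infty)$ and $t\geq r$, then
$(L_{t}\kappa_{0})(f,g)=\Phi_{r}^{f,g}(P_{t-r}(I))=\Phi_{r}^{f,g}(I)$. So we
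may define $k(f,g)$ to be the common value of $(L_{t}\kappa_{0})(f,g)$ for large
$t$. On any finite set of paths, $k$ agrees with $L_{t}\kappa_{0}$ and $L_{s}k$
agrees with $L_{s+t}\kappa_{0}$ once $t$ is large. Hence $k\geq0$ and
$L_{s}k=k$. Clearly $k(\one,\one)=I$, and the last identity holds because $g(0)$
enters (\ref{Phi}) only as the right-hand factor of $\varphi_{1}$.
\end{proof}

Each kernel $\kappa$ defines a sesquilinear form
\[
\langle x,y\rangle_{\kappa}:=\sum_{f,g}\langle x(f),\kappa(f,g)y(g)\rangle
\]
on the finitely supported functions from $\F$ to $H$. Let $K$ be the Hausdorff
completion of this space for $\langle\cdot,\cdot\rangle_{k}$, and let
$X_{f}h\in K$ be the class of the function with value $h$ at $f$ and $0$
elsewhere. Then the $X_{f}:H\rightarrow K$ are bounded operators with
\[
X_{f}^{\ast}X_{g}=k(f,g),\qquad K=[X_{f}h\mid f\in\F,\ h\in H].
\]
In particular, $u:=X_{\one}$ is an isometry. An operator $Y$ with values in $K$
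is determined by the products $X_{f}^{\ast}Y$, so Lemma \ref{kernel} gives
$X_{g}a=X_{ga}$ for $a\in\M$. Consequently,
\begin{equation}
(X_{d}X_{e}^{\ast})X_{g}=X_{d\,k(e,g)},\qquad d,e,g\in\F. \label{rankone}
\end{equation}

\begin{lemma}
\label{algebra}The set
\[
\R:=\{S\in\B(K)\mid X_{f}^{\ast}SX_{g}\in\M\text{ for all }f,g\in\F\}
\]
is a von Neumann algebra, in which the linear span $\R_{0}$ of the operators
$X_{d}X_{e}^{\ast}$ is $\sigma$-weakly dense. Also, $u\M u^{\ast}\subseteq\R$
and $u^{\ast}\R u=\M$.
\end{lemma}

\begin{proof}
By (\ref{rankone}), $\R_{0}$ is a $\ast$-algebra. It is nondegenerate, since a
vector annihilated by every $X_{f}X_{f}^{\ast}$ is orthogonal to every $X_{f}H$.
By the double commutant theorem, its $\sigma$-weak closure $\mathcal{N}$ is a
von Neumann algebra containing $I$. Since $\R$ is $\sigma$-weakly closed and
contains $\R_{0}$, we have $\mathcal{N}\subseteq\R$. Conversely, if $S\in\R$,
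then $\R_{0}S\R_{0}\subseteq\R_{0}$. Letting first one outer factor and then
the other tend to $I$, we get $S\in\mathcal{N}$. The last assertions follow from
$uau^{\ast}=X_{\one a}X_{\one}^{\ast}$ and the definition of $\R$.
\end{proof}

\section{Semigroups of Endomorphisms}

For $S\in\R$, let $\widehat{S}$ be the kernel
$\widehat{S}(f,g)=X_{f}^{\ast}SX_{g}$. The map $S\mapsto\widehat{S}$ is linear,
injective and positive, and $\widehat{I}=k$.

\begin{theorem}
\label{discrete}For $S\in\R$ and $t\geq0$ there is a unique
$\alpha_{t}(S)\in\R$ with kernel $L_{t}\widehat{S}$, that is, with
\begin{equation}
X_{f}^{\ast}\alpha_{t}(S)X_{g}=\Phi_{t}^{f,g}(X_{f_{t}}^{\ast}SX_{g_{t}}),
\qquad f,g\in\F. \label{alpha}
\end{equation}
The quadruple $(K,\R,\{\alpha_{t}\}_{t\geq0},u)$ is a discrete dilation of
$\{P_{t}\}_{t\geq0}$. Moreover, for $B\in\R$ and $c,g\in\F$,
\begin{equation}
BX_{g_{t}}=X_{c}\quad\text{implies}\quad\alpha_{t}(B)X_{g}=X_{g\vee_{t}c}.
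\label{splice}
\end{equation}
\end{theorem}

\begin{proof}
If $0\leq S\leq I$, then $0\leq\widehat{S}\leq k$, and so
$0\leq L_{t}\widehat{S}\leq k$ by Lemma \ref{kernel}. The form defined by
$L_{t}\widehat{S}$ is thus positive and dominated by the inner product of $K$.
It is therefore represented by a positive contraction $\alpha_{t}(S)$, which
lies in $\R$ because $L_{t}\widehat{S}$ is $\M$-valued. Positive contractions
span $\R$ and an operator is determined by its kernel, so (\ref{alpha}) defines
a positive linear map $\alpha_{t}$ on all of $\R$. Being positive, $\alpha_{t}$
is bounded and preserves adjoints.

The $\alpha_{t}$ are unital because $L_{t}k=k$, and they form a semigroup with
$\alpha_{0}=\mathrm{id}$ because the $L_{t}$ do. The case $f=g=\one$ of
(\ref{alpha}) is (\ref{dilation}). By (\ref{alpha}), $\omega\circ\alpha_{t}$ is
normal for each functional
$\omega=\langle X_{f}h,\,\cdot\,X_{g}h^{\prime}\rangle$. These functionals span
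a norm dense subspace of $\R_{\ast}$, so $\alpha_{t}$ is normal.

Now suppose $BX_{g_{t}}=X_{c}$. The path $g\vee_{t}c$ agrees with $g$ on $[0,t)$
and has tail $c$. Hence, for all $S\in\R$ and $f\in\F$,
\[
X_{f}^{\ast}\alpha_{t}(SB)X_{g}=\Phi_{t}^{f,g}(X_{f_{t}}^{\ast}SX_{c})
=X_{f}^{\ast}\alpha_{t}(S)X_{g\vee_{t}c}.
\]
Taking $S=I$ proves (\ref{splice}), and then the same equation reads
$\alpha_{t}(SB)X_{g}=\alpha_{t}(S)\alpha_{t}(B)X_{g}$. If
$B=X_{d}X_{e}^{\ast}$, then (\ref{rankone}) supplies a suitable $c$ for
\emph{every} $g$, and therefore $\alpha_{t}(SB)=\alpha_{t}(S)\alpha_{t}(B)$. By
linearity, normality and Lemma \ref{algebra}, this identity extends to all
$B\in\R$.
\end{proof}

\section{Minimality and Continuity}

\begin{definition}
Given a discrete dilation $(K,\R,\{\alpha_{t}\}_{t\geq0},u)$, let $\W$ be the
smallest subset of $\R$ that contains $I$ and is stable under the maps
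\[
A\mapsto Auau^{\ast}\quad(a\in\M),\qquad A\mapsto\alpha_{s}(A)\quad(s\geq0).
\]
The dilation is called \emph{minimal} if $[\W uH]=K$.
\end{definition}

\begin{lemma}
\label{minimal}The dilation of Theorem \ref{discrete} is minimal, and $\R$ is
generated by the algebras $\alpha_{t}(u\M u^{\ast})$, $t\geq0$.
\end{lemma}

\begin{proof}
We show that $X_{f}\in\W u$ by induction on the number of points $s>0$ with
$f(s)\neq I$. If there are none, then $X_{f}=uf(0)\in\W u$. Otherwise let $s$ be
the smallest. By induction, $X_{f_{s}}=Au$ with $A\in\W$, and (\ref{splice})
with $g=\one$ gives $\alpha_{s}(A)u=X_{\one\vee_{s}f_{s}}$. Since
$f=(\one\vee_{s}f_{s})f(0)$, we get $X_{f}=\alpha_{s}(A)uf(0)\in\W u$. This
proves minimality. It also shows that
$X_{d}X_{e}^{\ast}\in\W uu^{\ast}\W^{\ast}$, so the second assertion follows
from Lemma \ref{algebra}.
\end{proof}

From now on, $(\M,\{P_{t}\}_{t\geq0})$ is a quantum Markov process. Only its
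continuity at $t=0$ will be used.

\begin{proposition}
\label{zero}In any minimal discrete dilation, $\alpha_{t}(S)\rightarrow S$
$\sigma$-weakly as $t\rightarrow0+$, for every $S\in\R$.
\end{proposition}

\begin{proof}
All limits are taken as $t\rightarrow0+$. For $a\in\M$ and $h\in H$, equation
(\ref{dilation}) gives
\begin{equation}
\Vert\alpha_{t}(uau^{\ast})uh-uah\Vert^{2}
=\langle h,P_{t}(a^{\ast}a)h\rangle
-2\operatorname{Re}\langle ah,P_{t}(a)h\rangle+\Vert ah\Vert^{2}.
\label{base}
\end{equation}
The right side tends to $0$. For $a=I$ it vanishes identically, so
$\alpha_{s}(uu^{\ast})u=u$ for all $s$.

Let $\D$ be the set of $A\in\R$ such that $\alpha_{t}(A)u\rightarrow Au$
strongly. It contains $I$. If $A\in\D$, $a\in\M$ and $s\geq0$, then
\begin{align*}
\alpha_{t}(Auau^{\ast})u-Aua
&=\alpha_{t}(A)\bigl(\alpha_{t}(uau^{\ast})u-ua\bigr)
+\bigl(\alpha_{t}(A)u-Au\bigr)a,\\
\alpha_{t}(\alpha_{s}(A))u-\alpha_{s}(A)u
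&=\alpha_{s}\bigl((\alpha_{t}(A)u-Au)u^{\ast}\bigr)u.
\end{align*}
Both expressions tend to $0$ strongly, the first by (\ref{base}) and the second
because $\alpha_{s}$ is strongly continuous on bounded sets. Thus $Auau^{\ast}$
and $\alpha_{s}(A)$ belong to $\D$, and so $\W\subseteq\D$.

It follows that for $S\in\R$, $A,B\in\W$ and $h,h^{\prime}\in H$,
\begin{align*}
\langle Auh,\alpha_{t}(S)Buh^{\prime}\rangle
&=\langle\alpha_{t}(A)uh,\alpha_{t}(S)\alpha_{t}(B)uh^{\prime}\rangle+o(1)\\
&=\langle h,P_{t}(u^{\ast}A^{\ast}SBu)h^{\prime}\rangle+o(1)
\longrightarrow\langle Auh,SBuh^{\prime}\rangle.
\end{align*}
Since $[\W uH]=K$ and $\Vert\alpha_{t}(S)\Vert\leq\Vert S\Vert$, this proves the
proposition.
\end{proof}

To pass from $0$ to the whole half-line we use a textbook fact
\cite[Section IX.1]{Yo80}, whose proof we recall.

\begin{lemma}
\label{classical}Let $\{\Psi_{t}\}_{t\geq0}$ be a semigroup of linear
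contractions on a Banach space $Y$, with $\Psi_{0}=\mathrm{id}$, such that
$\Psi_{t}y\rightarrow y$ weakly as $t\rightarrow0+$ for every $y\in Y$. Then
every orbit $t\mapsto\Psi_{t}y$ is norm continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
An orbit is weakly right continuous, so it is weakly measurable and lies in the
closed span of its values at rational times. By Pettis's theorem, the Bochner
integrals $y_{\varepsilon}=\varepsilon^{-1}\int_{0}^{\varepsilon}\Psi_{s}y\,ds$
exist. They converge weakly to $y$ as $\varepsilon\rightarrow0+$, and
$\Vert\Psi_{t}y_{\varepsilon}-y_{\varepsilon}\Vert\leq2t\Vert y\Vert/\varepsilon$.
The vectors $z$ with $\Vert\Psi_{t}z-z\Vert\rightarrow0$ form a norm closed,
hence weakly closed, subspace, which must therefore contain $y$. Finally,
$\Vert\Psi_{s+t}y-\Psi_{s}y\Vert\leq\Vert\Psi_{t}y-y\Vert$.
\end{proof}

\begin{theorem}
\label{main}For every quantum Markov process $(\M,\{P_{t}\}_{t\geq0})$ on a
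Hilbert space $H$, the quadruple $(K,\R,\{\alpha_{t}\}_{t\geq0},u)$ of Theorem
\ref{discrete} is a minimal $E_{0}$-dilation. The orbits $t\mapsto\alpha_{t}(S)$
are strongly continuous, and $K$ is separable if $H$ is.
\end{theorem}

\begin{proof}
By Lemma \ref{minimal} and Proposition \ref{zero}, Lemma \ref{classical} applies
to the semigroup $\Psi_{t}\omega=\omega\circ\alpha_{t}$ on $\R_{\ast}$. Hence
each orbit $t\mapsto\alpha_{t}(S)$ is $\sigma$-weakly continuous on
$[0,\infty)$, and we have a minimal $E_{0}$-dilation.

For $x\in K$, the function $t\mapsto\alpha_{t}(S)x$ is weakly continuous, and
its squared norm $\langle x,\alpha_{t}(S^{\ast}S)x\rangle$ is continuous. So it
is norm continuous. Lastly, $K$ is spanned by the vectors
$\alpha_{t_{1}}(ua_{1}u^{\ast})\cdots\alpha_{t_{n}}(ua_{n}u^{\ast})uh$ with
$\Vert a_{j}\Vert\leq1$. Such a vector depends continuously on $h$, on each
$t_{j}$, and on each $a_{j}$ in the strong topology. If $H$ is separable, the
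unit ball of $\M$ is strongly separable. All these variables may then be
restricted to countable dense sets without changing the closed span.
\end{proof}

\begin{remark}
Following \cite{Ar97}, minimality is expressed in \cite{MS02} as the absence of
increasing, multiplicative projections $q\neq I$ above $uu^{\ast}$. This holds
too. Suppose $q\geq uu^{\ast}$ and each map $S\mapsto q\alpha_{t}(S)q$ is
multiplicative on $u\M u^{\ast}$. Evaluating at $S^{\ast}S$ gives
$(I-q)\alpha_{t}(S)q=0$ for $S\in u\M u^{\ast}$. So $qK$ contains $[\W uH]=K$.
\end{remark}

\section{Comparison with the Product System Dilation}

Since \cite[Theorem 4.9]{MS02} is stated for a specific discrete dilation, we
show that this dilation is ours. We need only its definition, which we recall
from \cite[Section 3]{MS02}.

To a partition $\mathfrak{p}=\{0=t_{0}<\cdots<t_{n}=t\}$ one attaches the
Hausdorff completion $H_{\mathfrak{p},t}$ of $\M^{\otimes n}\otimes H$, in which
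the inner product of $a_{1}\otimes\cdots\otimes a_{n}\otimes h$ and
$b_{1}\otimes\cdots\otimes b_{n}\otimes h^{\prime}$ is
\begin{equation}
\langle h,P_{t_{n}-t_{n-1}}(a_{n}^{\ast}\cdots
P_{t_{2}-t_{1}}(a_{2}^{\ast}P_{t_{1}}(a_{1}^{\ast}b_{1})b_{2})\cdots
b_{n})h^{\prime}\rangle. \label{MSinner}
\end{equation}
The algebra $\M$ acts normally on the first factor. Refining $\mathfrak{p}$
inserts factors $I$, and $H_{t}$ is the inductive limit, with $H_{0}=H$. The
correspondence $E(t)$ is the limit of the spaces of bounded $\M$-module maps
$H\rightarrow H_{\mathfrak{p},t}$. Its elements are module maps
$\xi:H\rightarrow H_{t}$, with inner product $\xi^{\ast}\eta\in\M^{\prime}$.
Every normal representation of $\M$ is equivalent to a subrepresentation of a
multiple of the identity representation \cite[Theorem IV.5.5]{Ta79}, so the
ranges of these module maps span $H_{t}$. Thus $\xi\otimes h\mapsto\xi h$
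identifies $E(t)\otimes_{\M^{\prime}}H$ with $H_{t}$.

In these terms, the dilation space of \cite{MS02} is the inductive limit of the
$H_{t}$ under the maps $\zeta\mapsto I\otimes\zeta$ from $H_{t}$ to $H_{t+s}$,
and $H$ is embedded as $H_{0}$. An element $\xi\in E(t)$ acts on this space by
\[
V_{t}(\xi)(a_{1}\otimes\cdots\otimes a_{n}\otimes h)
=a_{1}\otimes\cdots\otimes a_{n}\otimes\xi h.
\]
In particular, $\rho=V_{0}$ is a representation of $E(0)=\M^{\prime}$. The von
Neumann algebra is $\rho(\M^{\prime})^{\prime}$, and the semigroup on it is
\[
\beta_{t}(S)=\widetilde{V}_{t}(I\otimes S)\widetilde{V}_{t}^{\ast},
\qquad\text{where }\widetilde{V}_{t}(\xi\otimes x)=V_{t}(\xi)x.
\]

\begin{theorem}
The dilation of \cite[Theorem 3.11]{MS02} is unitarily equivalent to that of
Theorem \ref{discrete}. Consequently, it is an $E_{0}$-dilation.
\end{theorem}

\begin{proof}
Send $a_{1}\otimes\cdots\otimes a_{n}\otimes h\in H_{\mathfrak{p},t}$ to
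$X_{f}h$, where $f(t-t_{j-1})=a_{j}$ and $f=I$ elsewhere. Inserting or prefixing
a factor $I$ does not change $f$, and inner products are preserved, by
(\ref{Phi}) and (\ref{MSinner}). Every path with $f(0)=I$ occurs, and
$X_{fa}=X_{f}a$, so we obtain a unitary onto $K$. We use it to identify the two
spaces. The embedding of $H$ becomes $u$, and $\rho(b)X_{f}=X_{f}b$ for
$b\in\M^{\prime}$. Hence
\[
X_{f}^{\ast}\bigl(S\rho(b)-\rho(b)S\bigr)X_{g}
=(X_{f}^{\ast}SX_{g})b-b(X_{f}^{\ast}SX_{g}),\qquad S\in\B(K),
\]
which shows that $\rho(\M^{\prime})^{\prime}=\R$.

Fix $t>0$. The space $H_{t}$ is spanned by the ranges of the $X_{g}$ with $g=I$
on $(t,\infty)$. For such $g$ we have $X_{g_{t}}=ug(t)$, so (\ref{splice}) gives
\[
\alpha_{t}(X_{f}u^{\ast})X_{g}=X_{g\vee_{t}(f\,g(t))},\qquad f\in\F.
\]
For $f=\one a$, this says that $\alpha_{t}(uau^{\ast})$ restricts to the action
of $a$ on $H_{t}$. Thus $\xi a=\alpha_{t}(uau^{\ast})\xi$ for $\xi\in E(t)$. For
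the path $f$ attached to $a_{1}\otimes\cdots\otimes a_{n}$, it says that
$\alpha_{t}(X_{f}u^{\ast})\zeta=a_{1}\otimes\cdots\otimes a_{n}\otimes\zeta$
for $\zeta\in H_{t}$. Therefore
\begin{equation}
V_{t}(\xi)X_{f}=\alpha_{t}(X_{f}u^{\ast})\xi \label{V}
\end{equation}
whenever $f(0)=I$. Multiplying on the right by $a\in\M$ extends (\ref{V}) to all
paths.

By (\ref{V}),
\[
X_{f}^{\ast}V_{t}(\xi)^{\ast}V_{t}(\eta)X_{g}
=\xi^{\ast}\alpha_{t}(uk(f,g)u^{\ast})\eta
=\xi^{\ast}\eta\,k(f,g)=X_{f}^{\ast}\rho(\xi^{\ast}\eta)X_{g},
\]
so $\widetilde{V}_{t}:E(t)\otimes_{\rho}K\rightarrow K$ is isometric. It is
unitary, because the vectors $a_{1}\otimes\cdots\otimes a_{n}\otimes\xi h$ span
every $H_{t+s}$. For $B=X_{d}X_{e}^{\ast}$, equations (\ref{rankone}) and
(\ref{V}) give
\[
V_{t}(\xi)BX_{f}=\alpha_{t}(BX_{f}u^{\ast})\xi=\alpha_{t}(B)V_{t}(\xi)X_{f}.
\]
By Lemma \ref{algebra} and normality, $V_{t}(\xi)S=\alpha_{t}(S)V_{t}(\xi)$ for
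all $S\in\R$. That is,
$\widetilde{V}_{t}(I\otimes S)=\alpha_{t}(S)\widetilde{V}_{t}$, and so
$\beta_{t}=\alpha_{t}$. The last assertion now follows from Theorem \ref{main}.
\end{proof}

\end{document}
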